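\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Rigorous Particle-Hole Gap of the Feshbach Insulator in Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Feshbach insulator is an incompressible state of lattice bosons, with two particles per site, whose gap is opened by the coherent conversion of atom pairs into molecules. The evidence for it has been numerical, and in three dimensions it has been limited to mean-field theory. Here we prove its existence. For immobile molecules we derive a closed-form single-site criterion that guarantees an exact density plateau and a finite coherence length, for any volume and with no cutoff on the occupations. The criterion covers the published parameters of $^{87}$Rb at its 414 G resonance in a cubic lattice, where the atoms alone are superfluid. In units of the atomic repulsion, the particle-hole gap is at least $0.33$ for detunings between $0$ and $0.5$, and at least $0.23$ for detunings up to $0.7$. Restoring the small molecular hopping of $^{87}$Rb changes the density in the middle of the plateau by less than $2\times10^{-3}$. With both species mobile, we also prove that conversion can turn an ideal condensate into a Feshbach insulator, so that no atom-atom repulsion is needed.
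\end{abstract}

\maketitle

\emph{Introduction.} Near a narrow Feshbach resonance, two atoms sharing a site of an optical lattice convert coherently into a molecule \cite{Chin,Syassen}. The resulting two-species Bose-Hubbard model was first studied by mean-field theory (MFT) \cite{Dickerscheid,Sengupta} and by quantum Monte Carlo (QMC) in one dimension \cite{RD}. De Forges de Parny, Rousseau and Roscilde \cite{FRR} then found that the conversion can open a particle-hole (p-h) gap at two particles per site, at hoppings for which the gas would otherwise condense. They named this phase the \emph{Feshbach insulator} (FI), and characterized it by a gap that disappears when the conversion is switched off.

The evidence for the FI is of two kinds. QMC has been performed on square lattices of up to $14\times14$ sites, with atoms and molecules artificially given equal hoppings and interactions \cite{FRR,FR}. The realistic case, $^{87}$Rb in a cubic lattice, has been treated only by Gutzwiller MFT \cite{FRR}. To our knowledge, no lower bound on the gap of the FI is known.

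Rigorous insulating gaps are known for hard-core bosons in a staggered potential \cite{ALSSY}, for lattice bosons at sufficiently small hopping \cite{FFU,Yarotsky} and, very recently and with explicit constants, for the fermionic Hubbard model \cite{Grover}. None of these results reaches the FI of $^{87}$Rb. There the hopping is large enough to melt every atomic Mott insulator, the occupations are unbounded, and the conversion acts as an attraction.

Here we prove an explicit gap in this regime. The key step shows that, in every many-body ground state, the amplitude for a molecule is bounded by the amplitude for the two atoms that it replaces. With this bound, a single equation of motion excludes a whole interval of energies for adding a particle. The combination of positivity with equations of motion is in the spirit of the spectral bootstrap \cite{NX}, and our bound on correlations is of the Simon-Lieb type \cite{SL}.

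\textit{Atom-Molecule Hamiltonian.} $-$
We use the model of Ref.~\cite{FRR}, on a connected graph of $V$ sites with at most $z$ neighbors each:
\begin{align}
H&=\sum_i h_i-\sum_{\langle i,j\rangle}\big(t_a a_i^\dagger a_j+t_m m_i^\dagger m_j+{\rm H.c.}\big),\\
h&=\frac{U_a}{2}n^a(n^a-1)+\frac{U_m}{2}n^m(n^m-1)+U_{am}n^an^m\nonumber\\
&\quad+(U_a+\delta)\,n^m-g\,(m^\dagger a^2+a^{\dagger2}m).
\end{align}
Here $a$ and $m$ annihilate atoms and molecules, $\delta$ is the detuning, and $g>0$ is the conversion rate. We have changed the sign of $m$ so that no off-diagonal element of $H$ is positive.

The number $\hat N=\sum_i(n_i^a+2n_i^m)$ is conserved, and $E(N)$ denotes the lowest energy at fixed $N$. The p-h gap $\Delta_{ph}$ is the length of the interval of chemical potentials $\mu$ over which $N=2V$ minimizes $E(N)-\mu N$.

We write $|n,k\rangle$ for a site with $n$ atoms and $k$ molecules, and $e_\nu$ for the lowest eigenvalue of $h$ at $n+2k=\nu$. Set $G=\sqrt2\,g$. For $\delta\ge0$, define $\rho\in(0,1]$ by $\delta=G(1/\rho-\rho)$. The two-particle ground state of a site and its energy are then
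\begin{equation}
\varphi=|2,0\rangle+\rho\,|0,1\rangle,\qquad e_2=U_a-G\rho .
\end{equation}

\textit{A single-site criterion for the FI.} $-$
We first take $t_m=0$ and $t_a>0$, and set $J=zt_a$. We assume
\begin{equation}
\begin{gathered}
g\le U_{am}-2U_a\le 2G,\qquad U_m-2U_{am}\ge3g,\\
0\le\delta\le 2G/\sqrt3 .
\end{gathered}
\label{hyp}
\end{equation}
Given $\mu$, let $P=2U_a-\mu$, $Q=U_{am}-\mu$, $\lambda=3U_a-G$, and
\begin{equation}
\begin{gathered}
\mathcal D=(P+G\rho)(Q+G/\rho)-3G^2,\\
X=\frac{3(Q+G\rho+G/\rho)}{\mathcal D},\quad
Z=\frac{P+G\rho+3G/\rho}{\mathcal D},\\
\epsilon=\mu-e_2,\qquad S=\frac{4}{\lambda-\mu}.
\end{gathered}
\label{defs}
\end{equation}
The static atomic susceptibility of an isolated site is
\begin{equation}
\chi_0=\frac{X+\rho^2Z+2/\epsilon}{1+\rho^2},
\end{equation}
and the Gutzwiller insulator becomes linearly unstable at $J\chi_0=1$. Our criterion replaces $\chi_0$ by
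\begin{equation}
\chi=\max\Big\{\chi_0,\ \frac1\mu,\ \frac2\epsilon,\ X,\ S-Z,\ \frac S2+\frac1\epsilon\Big\}.
\label{chi}
\end{equation}
We call $\mu$ \emph{admissible} if $0<\mu<\min(U_a,\lambda)$, $\epsilon>0$, $\mathcal D>0$, $GX\ge3$, and
\begin{equation}
J\chi<1 .
\end{equation}

\textbf{Theorem 1.} \emph{Assume $t_m=0$ and Eq.~\eqref{hyp}, and let $\mu$ be admissible. Then, for every $V$,}
\begin{equation}
\begin{aligned}
E(N+1)-E(N)&<\mu\quad\text{for } N<2V,\\
E(N+1)-E(N)&>\mu\quad\text{for } N\ge2V .
\end{aligned}
\label{add}
\end{equation}
\emph{Hence, if $\mu_1<\mu_2$ are admissible, $H-\mu\hat N$ has a unique ground state with exactly $2V$ particles for all $\mu\in[\mu_1,\mu_2]$, and $\Delta_{ph}\ge\mu_2-\mu_1$. In this state, for any admissible $\mu$,}
\begin{equation}
0\le\langle a_i^\dagger a_j\rangle\le\frac{(\mu+2g)\chi+1}{1-J\chi}\,(J\chi)^{d(i,j)},
\label{decay}
\end{equation}
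\emph{where $d$ is the graph distance. The number of molecules in the uniform mode is bounded independently of $V$.}

All proofs are given in the Supplementary Material (SM). The idea is to construct an on-site operator $A$ that adds one particle and satisfies
\begin{equation}
\Big[H-\mu\hat N,\sum_iA_i\Big]\succeq(1-J\chi)\sum_ia_i^\dagger .
\label{master}
\end{equation}
The symbol $\succeq$ compares matrix elements on a cone of vectors that contains the ground state of every sector. Between the ground states with $N$ and $N+1$ particles, the right side is strictly positive, while the left side is proportional to $E(N+1)-E(N)-\mu$. No addition energy can therefore cross $\mu$ as the hopping is turned on.

\textit{The FI of $^{87}$Rb in a lattice.} $-$
For the 414 G resonance and a cubic lattice of depth $12E_r$, Ref.~\cite{FRR} gives
\begin{equation}
\begin{gathered}
t_a=0.04\,U_a,\quad g=1.23\,U_a,\quad U_{am}=3.24\,U_a,\\
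U_m=12.9\,U_a,\qquad t_m=3\times10^{-5}\,U_a .
\end{gathered}
\label{Rb}
\end{equation}
We take these values as quoted. They satisfy Eq.~\eqref{hyp}, although the first inequality there has little margin.

\textbf{Corollary.} \emph{For the parameters \eqref{Rb} with $t_m$ set to zero, on a cubic lattice of any size, the ground state has exactly two particles per site for}
\begin{equation}
\begin{aligned}
0.24<\mu/U_a\le0.57\quad&\text{if } 0\le\delta/U_a\le0.5,\\
0.24<\mu/U_a\le0.47\quad&\text{if } 0\le\delta/U_a\le0.7 .
\end{aligned}
\label{windows}
\end{equation}
\emph{Thus $\Delta_{ph}\ge0.33\,U_a$ and $\Delta_{ph}\ge0.23\,U_a$, respectively. At $\delta=0$ one has $\langle a_i^\dagger a_j\rangle\le38\,(3/4)^{d(i,j)}$.}

\emph{With the value of $t_m$ in Eq.~\eqref{Rb}, every ground state has $|N/V-2|<2\times10^{-3}$ for $0\le\delta/U_a\le0.5$ and $0.34\le\mu/U_a\le0.47$.}

These detunings span the whole atomic side of the FI predicted in Ref.~\cite{FRR}. The hopping exceeds $0.034\,U_a$, the QMC value at the tip of the largest Mott lobe without conversion \cite{CPS}. For these parameters, the absence of a gap at $g=0$ rests on such numerical results \cite{CPS,FRR} and is not proved here.

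The bounds lose little on the particle side. At the upper corners of the two regions in Eq.~\eqref{windows}, the largest entry of Eq.~\eqref{chi} is $\chi_0$ itself, and $J\chi_0>0.99$. There the exact insulator is shown to extend essentially up to the mean-field instability line.

\textit{The FI from an ideal condensate.} $-$
In Ref.~\cite{FRR} a homogeneous FI with two particles per site requires $g/U_a$ of order one. Our second result shows that $g/U_a$ may be arbitrarily large, provided the molecules repel the other particles strongly enough. It allows both species to hop, and it establishes both halves of the definition of the FI. Let
\begin{equation}
\kappa=g^2\max\{2/U_{am},\,1/U_m\}.
\end{equation}

\textbf{Theorem 2.} \emph{On the periodic hypercubic lattice, let $U_a,\delta\ge0$, $U_{am},U_m>0$ and $e_2/2<\mu_1<\mu_2<-\kappa$. There is a $t_*>0$, independent of $V$, with the following property. For $0\le t_a,t_m\le t_*$ and $\mu\in[\mu_1,\mu_2]$, the ground state is unique and gapped, has exponentially decaying correlations, and contains $2V$ particles. In particular $\Delta_{ph}\ge\mu_2-\mu_1$.}

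\emph{If moreover $U_a=0$ and $t_m<2t_a$, then setting $g=0$ with all other couplings fixed gives a pure atomic condensate at every $N$, and $\Delta_{ph}=0$.}

For example, $U_a=\delta=0$ and $U_{am}=U_m=10g$ give $\Delta_{ph}\ge g/2$ at small hopping. A pair of atoms alone on a site gains the energy $\sqrt2g$ by converting, whereas a third particle detunes the conversion. The proof combines a single-site estimate with Yarotsky's stability theorem \cite{Yarotsky}, so $t_*$ is not explicit.

\emph{Conclusions.} We have proved that atom-molecule conversion stabilizes an insulator in the thermodynamic limit, with explicit bounds on its gap and coherence length at experimental couplings in three dimensions. We have also proved that conversion can drive an ideal condensate into this insulator.

Three questions remain open. For $^{87}$Rb, exact incompressibility is proved only at $t_m=0$; at the physical value $t_m<10^{-3}t_a$ we have the density bound of the Corollary. The lower end $\mu=J$ of our windows comes from the entry $1/\mu$ in Eq.~\eqref{chi}, and we do not expect it to be the true edge of the plateau. Finally, our method does not determine the order of the transition to the condensate.

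\begin{center}
\section{Supplementary Material}
\end{center}

\section{1. Methods used}

A vector $u$ of the $\nu$-particle sector of one site is written $(u_0,u_1,\dots)$, where $u_k$ is the amplitude of $|n,k\rangle$ and $n=\nu-2k$. The signs $\le$ and $\ge$ between vectors are meant entry by entry. Every sector of fixed particle number is finite dimensional, so no domain questions arise.

For $t_a,g>0$, hopping and conversion connect all configurations with the same $N$. By the Perron-Frobenius theorem, the ground state $\psi_N$ of each sector is unique and has strictly positive entries. In Secs.~2--5 we assume $t_m=0$ and Eq.~\eqref{hyp}. The bound on $\delta$ there is equivalent to $1/\sqrt3\le\rho\le1$.

\section{2. Molecular amplitudes are bounded by atomic ones}

For $n\ge2$ and $k\ge0$ set $\sigma_{n,k}=1$, with four exceptions:
\begin{equation}
\sigma_{2,0}=\rho,\ \ \sigma_{4,0}=\sqrt{\tfrac23},\ \ \sigma_{2,1}=\tfrac1{\sqrt6},\ \ \sigma_{3,1}=\tfrac1{\sqrt2}.
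\end{equation}
Let $C_\nu$ be the cone of vectors $u\ge0$ such that
\begin{equation}
\sqrt{k+1}\,u_{k+1}\le\sigma_{n,k}\,u_k\quad\text{whenever } n=\nu-2k\ge2 .
\label{cone}
\end{equation}
For instance, $C_2$ is generated by $|2,0\rangle$ and $\varphi$. Let $\mathcal C_N$ be the set of non-negative combinations of products $\bigotimes_iu^{(i)}$, with $u^{(i)}\in C_{\nu_i}$ and $\sum_i\nu_i=N$. This cone is finitely generated and hence closed.

\textbf{Lemma 1.} \emph{The operators $a$, $a^\dagger$ and $e^{-\tau h}$, $\tau\ge0$, map the cones $C_\nu$ into such cones. Consequently $e^{-\tau H}$ preserves $\mathcal C_N$, and $\psi_N\in\mathcal C_N$.}

\emph{Proof.} The operator $a^\dagger$ multiplies the ratio $u_{k+1}/u_k$ by $\sqrt{(n-1)/(n+1)}$, and any new last component is zero. The operator $a$ multiplies this ratio by $\sqrt{(n-2)/n}$. Since all $\sigma\le1$, only the exceptional values need checking. For $a^\dagger$ we need
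\[
\sigma_{3,0}/\sqrt2\le\sigma_{4,0},\qquad \sigma_{2,1}/\sqrt3\le\sigma_{3,1}.
\]
For $a$ we need
\begin{gather*}
\sigma_{3,0}/\sqrt3\le\sigma_{2,0},\qquad \sigma_{5,0}\sqrt{3/5}\le\sigma_{4,0},\\
\sigma_{3,1}/\sqrt3\le\sigma_{2,1},\qquad \sigma_{4,1}/\sqrt2\le\sigma_{3,1}.
\end{gather*}
All six inequalities hold.

For $e^{-\tau h}$ we use the standard facet criterion \cite{SV}. The functionals $\ell_k(u)=\sigma_{n,k}u_k-\sqrt{k+1}\,u_{k+1}$, together with the last component of $u$, are coordinates in which $C_\nu$ is the positive orthant. It suffices that $-h$ have non-negative off-diagonal entries in these coordinates. Equivalently, each coordinate of $-hu$ must be non-negative whenever $u\in C_\nu$ and the same coordinate of $u$ vanishes. This is clear for the last component.

For $\ell_k$, let $s_n=\sqrt{n(n-1)}$ and let $d_{n,k}$ be the diagonal energy of $|n,k\rangle$. Then
\begin{align*}
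(-hu)_k={}&-d_{n,k}u_k+gs_n\sqrt{k+1}\,u_{k+1}\\
&+gs_{n+2}\sqrt k\,u_{k-1}.
\end{align*}
The energy difference $D_{n,k}=d_{n-2,k+1}-d_{n,k}$ satisfies
\begin{align*}
D_{n,k}&=(U_{am}-2U_a)(n-2)+(U_m-2U_{am})k+\delta\\
&\ge g(n-2+3k)+\delta .
\end{align*}
Write $\sigma=\sigma_{n,k}$ and $\sigma'=\sigma_{n-2,k+1}$; terms containing $\sigma'$ are absent for $n<4$. On the facet we have
\begin{gather*}
\sqrt{k+1}\,u_{k+1}=\sigma u_k,\qquad u_{k-1}\ge\sqrt k\,u_k,\\
\sqrt{k+2}\,u_{k+2}\le\sigma'u_{k+1}.
\end{gather*}
Substituting, we find $\ell_k(-hu)\ge0$ provided that
\begin{equation}
(k+1-\sigma^2)s_n+\sigma\sigma's_{n-2}-k\sigma s_{n+2}\le\sigma D_{n,k}/g .
\label{facet}
\end{equation}
If $\sigma=1$, the left side is at most $s_{n-2}\le n-2$, so Eq.~\eqref{facet} holds. In the four exceptional cases $(n,k)$ it follows from
\begin{align*}
(2,0):&\quad \sqrt2\,(1-\rho^2)=\rho\,\delta/g,\\
(4,0):&\quad 2/\sqrt3+\sqrt2/3<1.63<2\sqrt{2/3},\\
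(2,1):&\quad 5\sqrt2/6<1.2<3/\sqrt6,\\
(3,1):&\quad 3\sqrt6/2-\sqrt{10}<1<4/\sqrt2 .
\end{align*}

Each $a_i^\dagger a_j$ and each $e^{-\tau h_i}$ therefore preserves $\mathcal C_N$, and by the Trotter formula so does $e^{-\tau H}$. Any nonzero $v\in\mathcal C_N$ has positive overlap with $\psi_N$. Thus $e^{-\tau(H-E(N))}v$ converges to a positive multiple of $\psi_N$, which must lie in $\mathcal C_N$. $\square$

We write $B\succeq B'$ if $\langle v|B-B'|u\rangle\ge0$ for all $u$ and $v$ in the cones. It is enough to test this on generators. If on-site operators satisfy $B\succeq0$ and $B'\succeq0$, then $B_iB'_j\succeq0$ for $i\ne j$, because matrix elements between product vectors factorize.

\section{3. The particle-adding operator}

\textbf{Lemma 2.} \emph{For admissible $\mu$ there is an on-site operator $A$, raising $\nu$ by one, such that}
\begin{align}
\mathcal LA\equiv[h,A]-\mu A&\succeq a^\dagger,\label{A1}\\
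[a,A]&\preceq\chi,\label{A2}\\
[a^\dagger,A]&\preceq0 .\label{A3}
\end{align}

\subsection{Definition of $A$}

In the basis $|3,0\rangle,|1,1\rangle$,
\begin{equation}
M\equiv h-e_2-\mu=\begin{pmatrix}P+G\rho&-\sqrt3G\\-\sqrt3G&Q+G/\rho\end{pmatrix}.
\end{equation}
This matrix is positive definite, since $P>0$ and $\det M=\mathcal D>0$. The solution of $My=a^\dagger\varphi=(\sqrt3,\rho)$ is $y=(X/\sqrt3,\rho Z)$.

From $0<Q-P\le2G$ and Eq.~\eqref{defs} we get $Z\le X\le3Z$. The first row of $My=a^\dagger\varphi$ reads $PX=3+G\rho(3Z-X)$. Together with $GX\ge3$, this gives
\begin{equation}
\min(P,G)\,X\ge3 .
\label{PX}
\end{equation}

Define $f$ and $W$ by
\[
4f=\max\{S,\,X+Z\},\qquad W=\max\{0,\,4f-\chi\}.
\]
Since $X\ge Z$ and $\rho\le1$, we have $X+Z+2/\epsilon\le2\chi_0$. Equation~\eqref{chi} then yields $4f+2/\epsilon\le2\chi$ and $4f-Z\le\chi$. Hence
\begin{equation}
\begin{gathered}
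0\le W\le Z\le X\le3f,\qquad W+2/\epsilon\le\chi,\\
4f-W\le\chi,\qquad 2f\le\chi,\qquad f(\lambda-\mu)\ge1 .
\end{gathered}
\label{ineq}
\end{equation}
We set
\begin{equation}
\begin{gathered}
A|0,0\rangle=-\chi|1,0\rangle,\qquad A|1,0\rangle=-\frac{\sqrt2}{\rho\epsilon}|0,1\rangle,\\
A|2,0\rangle=\frac{W}{\sqrt3}|3,0\rangle,\qquad A\varphi=y,
\end{gathered}
\end{equation}
and $A=fa^\dagger$ on all sectors $\nu\ge3$. Below, $\nu$ is the sector on which an operator acts.

\subsection{Proof of Eq.~\eqref{A1}}

For $\nu=0$, $\mathcal LA|0,0\rangle=\mu\chi|1,0\rangle$, and $\mu\chi\ge1$.

For $\nu=1$, $\mathcal LA|1,0\rangle=\frac{\sqrt2}{\rho\epsilon}(\mu-h)|0,1\rangle$. Its overlaps with $\varphi$ and $|2,0\rangle$ are $\sqrt2$ and $\sqrt2G/(\rho\epsilon)$. The second is at least $\sqrt2$, because $\mu<U_a$ implies $\epsilon<G\rho$. Both overlaps of $a^\dagger|1,0\rangle$ equal $\sqrt2$.

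For $\nu=2$, $\mathcal LA\varphi=My=a^\dagger\varphi$. Using $h|2,0\rangle=(U_a+G/\rho)|2,0\rangle-(G/\rho)\varphi$, we also find
\[
\mathcal LA|2,0\rangle=\Big(\frac{PW+(G/\rho)(X-W)}{\sqrt3},\ G(Z-W)\Big).
\]
By Eqs.~\eqref{PX} and \eqref{ineq}, this vector is at least $(\sqrt3,0)=a^\dagger|2,0\rangle$.

For $\nu\ge3$ we use
\[
[h,a^\dagger]=a^\dagger(U_an^a+U_{am}n^m)-2g\,m^\dagger a .
\]
The last term is the attraction due to conversion, and the cone controls it. For $u\in C_\nu$ and $v\in C_{\nu+1}$,
\begin{align*}
\langle v|m^\dagger a|u\rangle&=\sum_k\sqrt{n(k+1)}\,v_{k+1}u_k\\
&\le\sum_k\sqrt n\,\sigma_{n+1,k}\,v_ku_k ,
\end{align*}
where terms with $n=0$ are absent. Therefore $\langle v|[h,a^\dagger]|u\rangle\ge\sum_k\Lambda_{n,k}\sqrt{n+1}\,v_ku_k$, with
\[
\Lambda_{n,k}=nU_a+kU_{am}-2g\,\sigma_{n+1,k}\sqrt{n/(n+1)} .
\]
We claim that $\Lambda_{n,k}\ge\lambda$ whenever $n+2k\ge3$. Note that $\lambda>0$ gives $U_a>0.47g$.
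\begin{itemize}
\item $\Lambda_{3,0}=3U_a-\sqrt2g=\lambda$.
\item $\Lambda_{4,0}-\lambda=U_a-(4/\sqrt5-\sqrt2)g>0$.
\item For $n\ge5$, $\Lambda_{n,0}-\lambda\ge2U_a-(2-\sqrt2)g>0$.
\item For $k\ge1$, $\Lambda_{n,k}\ge U_a+U_{am}-2g\ge3U_a-g>\lambda$.
\end{itemize}
We conclude that
\begin{equation}
[h,a^\dagger]\succeq\lambda\,a^\dagger\qquad(\nu\ge3),
\label{tail}
\end{equation}
and hence $\mathcal LA\succeq f(\lambda-\mu)a^\dagger\succeq a^\dagger$.

\subsection{Proof of Eq.~\eqref{A2}}

On $\nu=0$, $\nu=1$ and $\nu\ge4$, the commutator $[a,A]$ equals $-\chi$, $\chi$ and $f$, respectively. Each is at most $\chi$.

For $\nu=2$,
\[
[a,A]|2,0\rangle=\Big(W,\frac2{\rho\epsilon}\Big),\quad
[a,A]\varphi=\Big(X,\,\rho Z+\frac2{\rho\epsilon}\Big).
\]
Pairing with $|2,0\rangle$ and $\varphi$ gives the four conditions
\begin{gather*}
W\le\chi,\qquad W+2/\epsilon\le\chi,\qquad X\le\chi,\\
X+\rho^2Z+2/\epsilon\le(1+\rho^2)\chi .
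\end{gather*}
They hold by Eqs.~\eqref{chi} and \eqref{ineq}.

For $\nu=3$ and $u\ge0$, write $au=(\sqrt3u_0-u_1/\rho)|2,0\rangle+(u_1/\rho)\varphi$. Then
\[
Aau=\Big(Wu_0+\frac{X-W}{\sqrt3\,\rho}u_1,\ Zu_1\Big)\ge(Wu_0,0).
\]
Since $aAu=f(4u_0,2u_1)$, we get $[a,A]u\le((4f-W)u_0,\,2fu_1)\le\chi u$.

\subsection{Proof of Eq.~\eqref{A3}}

For $\nu=0$, $[a^\dagger,A]|0,0\rangle=\sqrt2\,(-\chi,\,1/(\rho\epsilon))$. Its overlaps with $|2,0\rangle$ and $\varphi$ are negative, because $1/\epsilon<\chi$.

For $\nu=1$, both $a^\dagger A|1,0\rangle$ and $-Aa^\dagger|1,0\rangle$ have no positive entries. For $\nu\ge3$ the commutator vanishes.

For $\nu=2$,
\begin{align*}
[a^\dagger,A]|2,0\rangle&=\tfrac2{\sqrt3}(W-3f)|4,0\rangle\le0,\\
[a^\dagger,A]\varphi&=\big(\tfrac2{\sqrt3}(X-3f),\ \sqrt2\rho(Z-f),\ 0\big).
\end{align*}
Take a nonzero $v\in C_4$, normalized to $v_0=1$, so that $v_1\le\sqrt{2/3}$. Its overlap with the last vector is
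\[
\tfrac2{\sqrt3}\,[X-3f+\theta(Z-f)],\qquad\theta=\sqrt{3/2}\,\rho v_1\in[0,1].
\]
This is affine in $\theta$. It is non-positive at $\theta=0$ because $X\le3f$, and at $\theta=1$ because $X+Z\le4f$. This proves Lemma 2. $\square$

\section{4. The particle-hole gap}

Let $K=H-\mu\hat N$, and write $j\sim i$ for the neighbors of $i$. By Lemma 2,
\begin{align}
[K,A_i]&=(\mathcal LA)_i-t_a\sum_{j\sim i}\big([a,A]_i\,a_j^\dagger+[a^\dagger,A]_i\,a_j\big)\nonumber\\
&\succeq a_i^\dagger-t_a\chi\sum_{j\sim i}a_j^\dagger .
\label{local}
\end{align}
Summing over $i$ gives Eq.~\eqref{master}. Let $\omega_N=E(N+1)-E(N)$. By Lemma 1 we may evaluate Eq.~\eqref{master} between sector ground states:
\begin{multline}
(\omega_N-\mu)\,\langle\psi_{N+1}|\textstyle\sum_iA_i|\psi_N\rangle\\
\ge(1-J\chi)\,\langle\psi_{N+1}|\textstyle\sum_ia_i^\dagger|\psi_N\rangle>0 .
\end{multline}
Thus $\omega_N\ne\mu$ for every $N$. The same argument applies to every hopping $t\in(0,t_a]$, since $\chi$ does not depend on the hopping. Each $\omega_N$ is continuous in $t$, so it remains to determine the sign of $\omega_N-\mu$ at $t=0$.

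On one site, $e_1-e_0=0<\mu$, and $e_2-e_1<\mu$ because $\epsilon>0$. Next, $e_3-e_2>\mu$ because $M$ is positive definite. For $\nu\ge3$, the single-site ground states are positive and lie in the cones, so Eq.~\eqref{tail} gives $e_{\nu+1}-e_\nu\ge\lambda>\mu$.

At $t=0$, $E(N)$ is the minimum of $\sum_ie_{\nu_i}$ over distributions of the particles. If $N<2V$, an optimal distribution of $N$ particles has a site with $\nu_i\le1$. Adding a particle there shows that $\omega_N<\mu$. If $N\ge2V$, an optimal distribution of $N+1$ particles has a site with $\nu_i\ge3$. Removing a particle there shows that $\omega_N>\mu$. This proves Eq.~\eqref{add}.

Now let $\mu_1<\mu_2$ be admissible, and take any $\mu\in[\mu_1,\mu_2]$. Summing Eq.~\eqref{add} over $N$, at $\mu_1$ and at $\mu_2$, shows that $N=2V$ is the unique minimizer of $E(N)-\mu N$. More precisely, with $\eta=\min(\mu-\mu_1,\mu_2-\mu)$,
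\begin{equation}
E(N)-\mu N\ge E(2V)-2\mu V+\eta\,|N-2V| .
\label{linear}
\end{equation}

\section{5. Atomic and molecular coherence}

Let $\mu$ be admissible, let $\psi=\psi_{2V}$ be normalized, and let $K_0$ be its eigenvalue under $K$. On the sectors $N=2V\pm1$, Eq.~\eqref{add} shows that
\[
R=(K-K_0)^{-1}=\int_0^\infty e^{-\tau(K-K_0)}\,d\tau
\]
exists. It has non-negative entries and preserves the cones. For an operator $B$ that adds one particle, define
\[
\Phi_x(B)=\langle\psi|a_xRB|\psi\rangle+\langle\psi|BRa_x|\psi\rangle .
\]
Then $B\succeq0$ implies $\Phi_x(B)\ge0$, and $\Phi_x([K,B])=\langle[a_x,B]\rangle$.

Put $F_{xi}=\Phi_x(a_i^\dagger)$ and $q=J\chi<1$. Applying $\Phi_x$ to Eq.~\eqref{local} and using Eq.~\eqref{A2} gives
\[
F_{xi}\le\chi\,\delta_{xi}+t_a\chi\sum_{j\sim i}F_{xj}.
\]
Iterating this inequality yields $F_{xi}\le\chi\,q^{d(x,i)}/(1-q)$.

To pass to equal times, note that Eq.~\eqref{cone} implies $a^\dagger m\,u\le a\,u$ for $u\in C_\nu$. Hence, entry by entry,
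\begin{align*}
(K-K_0)a_x\psi&=\big(\mu-U_an_x^a-U_{am}n_x^m\big)a_x\psi\\
&\quad+2g\,a_x^\dagger m_x\psi+t_a\sum_{j\sim x}a_j\psi\\
&\le(\mu+2g)\,a_x\psi+t_a\sum_{j\sim x}a_j\psi .
\end{align*}
Apply $R$ and pair with $a_i\psi\ge0$. The result is
\[
\langle a_i^\dagger a_x\rangle\le(\mu+2g)F_{xi}+t_a\sum_{j\sim x}F_{ji},
\]
and the bound on $F$ gives Eq.~\eqref{decay}.

For the molecules we use the standard double-commutator argument (see, e.g., Ref.~\cite{TW}). Let $c=V^{-1/2}\sum_im_i$ and $\mu_1<\mu<\mu_2$. By Eq.~\eqref{linear},
\begin{align*}
4\eta\,\langle c^\dagger c\rangle&\le\langle[c,[K,c^\dagger]]\rangle\\
&=\frac1V\sum_i\langle2U_mn_i^m+U_{am}n_i^a\rangle+U_a+\delta-2\mu .
\end{align*}
Since $N=2V$ and $U_{am}\le U_m$, the right side is at most $2U_m+U_a+\delta$. This completes the proof of Theorem 1. $\square$

\section{6. Evaluation for $^{87}$Rb}

We set $U_a=1$. Then $G=1.73948$, $3G^2=9.0774$, $\lambda=1.26052$ and $1/J=25/6>4.166$. The pair $(G\rho,\,G/\rho)$ equals $(1.50736,\,2.00736)$ at $\delta=0.5$, and $(1.42435,\,2.12435)$ at $\delta=0.7$.

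Only the ends of each interval in $\delta$ need to be checked. For $\delta\le0.7$ and $\mu\ge0.24$ we have $\rho^2>0.67>P/Q$, so
\[
\mathcal D=PQ-2G^2+G(P/\rho+Q\rho)
\]
increases with $\rho$. The numerators of $X$ and $Z$ decrease with $\rho$, and $\epsilon$ increases with $\rho$. Therefore $X$, $Z$ and $1/\epsilon$ all increase with $\delta$. So does $\chi_0$: it increases with these three quantities and, as $X\ge Z$, it decreases with its explicit argument $\rho$.

It follows that $S-Z$ is largest at $\delta=0$, and that every other entry of Eq.~\eqref{chi} is largest at the largest detuning $\delta_{\max}$. Table~\ref{tab} lists these maxima, obtained by substitution in Eq.~\eqref{defs}.

\begin{table}[h]
\caption{Entries of Eq.~\eqref{chi}, maximized over $0\le\delta\le\delta_{\max}$ and rounded up. The approximate values of $\mathcal D$ and $Z$ at $\delta_{\max}$ are included as an aid to checking.}
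\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\mu$ & 0.24 & 0.47 & 0.57 & 1/3\\
$\delta_{\max}$ & 0.7 & 0.7 & 0.5 & 0\\
\hline
$\mathcal D$ & 7.240 & 5.382 & 4.662 & 6.748\\
$Z$ & 1.320 & 1.733 & 1.922 & 1.278\\
\hline
$\chi_0$ & 3.957 & 4.143 & 4.158 & 2.991\\
$1/\mu$ & $1/J$ & 2.128 & 1.755 & 3\\
$2/\epsilon$ & 3.011 & 2.237 & 1.857 & 1.865\\
$X$ & 2.714 & 3.523 & 3.981 & 2.839\\
$S-Z$ & 2.759 & 3.563 & 4.081 & 3.037\\
$S/2+1/\epsilon$ & 3.466 & 3.649 & 3.825 & 3.090
\end{tabular}
\end{ruledtabular}
\end{table}

In all four cases $\epsilon>0$, $\mathcal D>0$ and $X>2.5$ throughout the interval, so that $GX>3$. The last three columns are therefore admissible. By the first column and continuity, so is every $\mu$ slightly above $0.24$. Theorem 1 gives Eq.~\eqref{windows}. The last column gives $J\chi<0.742$, and a prefactor below $38$ in Eq.~\eqref{decay}.

The detuning $\delta=0.7$ is close to the tip of the lobe, where the window is sensitive to the rounding of $t_a$. There the minimum of $\chi_0$ over $\mu$ is about $3.94$, so the window would close at $t_a\approx0.042$. This is consistent with the mean-field end point $\delta\approx0.7$ reported in Ref.~\cite{FRR}.

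Now restore the molecular hopping term $T_m$. It satisfies $T_m\ge-zt_m\hat N/2$, and $\langle\psi_{2V}|T_m|\psi_{2V}\rangle\le0$ by positivity. Suppose that a ground state of the full grand-canonical Hamiltonian has $N$ particles. Comparing its energy with that of $\psi_{2V}$ and using Eq.~\eqref{linear} gives $\eta|N-2V|\le zt_mN/2$. Hence
\begin{equation}
\Big|\frac NV-2\Big|\le\frac{zt_m}{\eta-zt_m/2}.
\end{equation}
With $zt_m=1.8\times10^{-4}$ and $\eta\ge0.1$, this proves the last statement of the Corollary. $\square$

\section{7. The Feshbach insulator without atomic repulsion}

We first show that $e_\nu\ge-\kappa\nu$ for $\nu\ge3$. Since $U_a,\delta\ge0$, all diagonal energies are non-negative. Abbreviate them as $d_k$, so that
\[
\langle u|h|u\rangle=\sum_kd_ku_k^2-2\sum_kc_ku_ku_{k+1},
\]
with $c_k^2=g^2n(n-1)(k+1)$. The inequality $2c_ku_ku_{k+1}\le d_{k+1}u_{k+1}^2+c_k^2u_k^2/d_{k+1}$ gives
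\[
e_\nu\ge-\max_k\,c_k^2/d_{k+1}.
\]
If $n\ge3$, then $d_{k+1}\ge U_{am}(n-2)(k+1)$, and the ratio is at most $2ng^2/U_{am}$. If $n=2$, then $k\ge1$, $\nu\ge4$ and $d_{k+1}\ge U_mk(k+1)/2$, so the ratio is at most $4g^2/U_m$. In both cases it is at most $\kappa\nu$.

For $\mu\in[\mu_1,\mu_2]$ set $\tilde h=h-\mu\hat\nu-(e_2-2\mu)$, where $\hat\nu=n^a+2n^m$. On the sectors $\nu=0$ and $\nu=1$ it equals $2\mu-e_2>0$ and $\mu-e_2>0$. For $\nu\ge3$ it is at least $(-\kappa-\mu)\nu+2\mu-e_2$. Thus $\varphi$ is the unique zero-energy ground state of $\tilde h$, with a gap $\gamma>0$, and $\hat\nu\le b(\tilde h+1)$ for some constant $b$. Both $\gamma$ and $b$ can be chosen uniformly in $\mu\in[\mu_1,\mu_2]$.

We use Theorem 1 of Ref.~\cite{Yarotsky}, which allows infinite-dimensional sites. Consider a translation-invariant Hamiltonian $\sum_x(H^0_x+\phi_x)$ of finite range on a periodic cube. Suppose that each $H^0_x$ is diagonal in a product basis, and that a fixed product vector is its unique ground state, with energy zero and gap at least one. Suppose also that
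\[
|\phi_x(v,v)|\le\alpha\|(H^0_x)^{1/2}v\|^2+\beta\|v\|^2 .
\]
If $\alpha$ and $\beta$ lie below thresholds that depend only on the dimension and the range, then the ground state is unique, has a volume-independent gap, and has exponentially decaying correlations in the infinite-volume limit.

Take $H^0_x$ to be the sum of $\tilde h/\gamma$ over $x$ and its forward neighbors, and $\phi_x$ to be the correspondingly rescaled hopping on the forward bonds. The hopping on a bond is form bounded by $\max(t_a,t_m)(\hat\nu_i+\hat\nu_j)$. So $\alpha$ and $\beta$ are proportional to $\max(t_a,t_m)$, and the theorem applies below some $t_*>0$.

To identify the filling, scale both hoppings by $s\in[0,1]$ at fixed $V$. The sector energies of $H-\mu\hat N$ are continuous in $s$, and by the same form bound they tend to infinity with $N$, uniformly in $s$. The ground state is never degenerate, so its particle number stays at its $s=0$ value, $2V$.

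Finally let $g=U_a=0$, with $z$ the coordination number. The numbers $N_a$ and $N_m$ of atoms and molecules are now separately conserved, and
\[
H\ge-zt_aN_a-zt_mN_m .
\]
For $t_m<2t_a$ the right side exceeds $-zt_aN$ unless $N_m=0$. The value $-zt_aN$ is attained only by placing all $N$ atoms in the zero-momentum mode. Hence $E(N)=-zt_aN$ is linear in $N$, and $\Delta_{ph}=0$. This proves Theorem 2. $\square$

\end{document}
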